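\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cP{{\mathcal P}}
\def\m{{\mathfrak m}}
\def\d{{\partial}}
\def\End{{\rm End}}
\def\GL{{\rm GL}}
\DeclareMathOperator{\cl}{cl}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\title[Spectral projectors and ordered products]
{Spectral projectors, ordered products, and the group action
on Losev-Manin theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Shadrin and Zvonkine on
the loop group symmetry of the commutativity equation. The orbit theorem
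says that a tower of matrix potentials with simple spectrum can be made
diagonal. We obtain the diagonalizing element from the spectral
projectors of a single differential operator; the same argument splits an
arbitrary tower into blocks. The other theorem says that the upper
triangular group acts on Losev-Manin cohomological field theories. We
write each such theory as an ordered product of covariant derivatives,
and the action becomes conjugation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The commutativity equation $dM\wedge dM=0$ expresses the flatness of a
pencil of connections, such as the one carried by a Frobenius manifold.
Losev and Manin~\cite{LM} identified its formal solutions with systems of
cohomology classes on moduli spaces of chains of spheres. Shadrin and
Zvonkine~\cite{SZ} then adapted Givental's group action~\cite{Giv1,Giv2}
to this setting. They proved that the group acts on these systems of
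classes \cite[Theorem~2.2]{SZ}, and that every solution with simple
spectrum lies in the orbit of a diagonal one \cite[Theorem~4.1]{SZ}.

The orbit theorem is proved in~\cite{SZ} by removing off-diagonal Taylor
coefficients one degree at a time. This requires the leading terms of all
descendant potentials, the effect of each Lie algebra generator on them,
and the exact shape of each obstruction. For Frobenius manifolds and flat
F-manifolds one solves instead a recursion for the $R$-matrix in
canonical coordinates, checking its compatibility at each step; see
\cite{Giv1} and \cite[Section~1.2]{ABLR}. The block decomposition of
F-bundles in~\cite{HYZZ} is also recursive, and uses a connection in the
loop direction, which is not available here. As for the action on
cohomology classes, it is usually justified by a calculation with graphs
and self-intersections of boundary divisors~\cite{SZ,PPZ,ABLR}. In
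genus~$0$ it also has interpretations in homotopical
algebra~\cite{KMS,DSV}.

In this paper each of the two arguments is replaced by a formula. For the
orbit theorem (Theorem~\ref{Thm:orbits}) the formula is
$$
R(z)=\sum_\lambda \Pi_\lambda(0,0)\,\Pi_\lambda(0,z),
$$
where $\Pi_\lambda(t,z)$ are the projectors onto the generalized
eigenspaces of one covariant derivative $z\d_v+\d_vM$. There is no
recursion to solve and no obstruction to compute, and the argument
applies without any assumption on the spectrum. The facts about the
action on potentials that it uses are proved in Section~\ref{Sec:loop}.
For the action on cohomology classes (Theorem~\ref{Thm:action}) the
formula is the ordered product~\eqref{eq:Phi}, from which the gluing
axiom and the group law can be read off. The two proofs are independent,
and neither uses a result of~\cite{SZ}.

Several ingredients are borrowed. Section~\ref{Sec:loop} is a version of
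the loop space picture of \cite{Giv2} and \cite[Section~5]{SZ}, and the
factorization used there is a dressing transformation, as in~\cite{LP}.
Applying the Jordan decomposition to a differential operator is a
classical device in the formal theory of singular connections; see
\cite{Lev,GL} and \cite[Chapter~III]{ABC}. Intertwining two families of
projectors by the sum of their products is standard in perturbation
theory~\cite{Kato}. Ordered operator insertions on a line come from
topological quantum mechanics (see, for instance,~\cite{Lys}), and we use
the description of toric cohomology by piecewise
polynomials~\cite{Bri,BEST}. As far as we know, the resulting proof of
the orbit theorem and the formula~\eqref{eq:Phi} are new.

\subsection{Towers of matrix potentials}

Let $V$ and $T$ be finite-dimensional complex vector spaces, and let
$t=(t^1,\dots,t^N)$ be linear coordinates on~$T$. We write
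$\d_k=\d/\d t^k$, and $\d_v=\sum v^k\d_k$ for $v\in T$.

\begin{definition}
A \emph{tower} is a family $M_{a,b}\in\End(V)[[t]]$, $a,b\geq0$, that
satisfies the \emph{master equations}
\begin{gather*}
dM_{a+1,b}=M_{a,0}\,dM_{0,b},\qquad dM_{a,b+1}=dM_{a,0}\,M_{0,b},\\
M_{a+1,b}+M_{a,b+1}=M_{a,0}\,M_{0,b}.
\end{gather*}
It is \emph{centered} if $M_{a,b}(0)=0$ for all $a,b$.
\end{definition}

The second equation follows from the first and the differential of the
third. Integrating the first two, we see that a centered tower is
determined by $M_{0,0}$ and satisfies $M_{a,b}=O(t^{a+b+1})$.

\subsection{The Losev-Manin cohomological field theories}

The Losev-Manin space $L_n$ is a smooth projective variety of dimension
$n-1$. It parametrizes chains of spheres joining a point $0$ to a point
$\infty$, with $n$ further marked points. These may coincide with each
other, avoid $0$, $\infty$ and the nodes, and leave no sphere empty. An
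ordered partition $I|J$ of $\{1,\dots,n\}$ into two nonempty sets gives a
divisor $\iota_{I|J}\colon L_I\times L_J\to L_n$, with $I$ on the side
of~$0$. The cotangent lines at $0$ and $\infty$ give classes $\psi_0$ and
$\psi_\infty$.

\begin{definition}
A \emph{Losev-Manin cohomological field theory} (CohFT) is a family of
$S_n$-equivariant linear maps
$\alpha_n\colon T^{\otimes n}\to H^*(L_n,\C)\otimes\End(V)$, $n\geq1$,
satisfying the \emph{gluing axiom}
$\iota_{I|J}^*\alpha_n=\alpha_I\,\alpha_J$. Here $\alpha_I$ is
$\alpha_{|I|}$ evaluated on the arguments indexed by~$I$.
\end{definition}

The centered tower attached to a CohFT is
$M_{a,b}=\sum_n\frac1{n!}\int_{L_n}\alpha_n(t^{\otimes n})\,
\psi_0^a\psi_\infty^b$.

\subsection{The two triangular groups}

Let $G_-=1+z^{-1}\End(V)[[z^{-1}]]$ and $G_+=1+z\End(V)[[z]]$. Their
elements are the exponentials of series $s=\sum_{l\geq1}s_lz^{-l}$ and
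$r=\sum_{l\geq1}r_lz^l$, respectively. The actions in~\cite{SZ} are
defined by exponentiating the following vector fields on towers, centered
towers, and CohFTs:
\begin{align}
(s.M)_{a,b}&=\sum_{l\geq1}\Bigl[s_lM_{a-l,b}-(-1)^lM_{a,b-l}\,s_l
+(-1)^b\delta_{a+b+1,l}\,s_l\Bigr],\label{eq:sM}\\
(r.M)_{a,b}&=\sum_{l\geq1}\Bigl[r_lM_{a+l,b}-(-1)^lM_{a,b+l}\,r_l
-\!\!\sum_{i+j=l-1}\!\!(-1)^{i}M_{a,i}\,r_lM_{j,b}\Bigr],\label{eq:rM}\\
(r.\alpha)_n&=r(\psi_0)\,\alpha_n-\alpha_n\,r(-\psi_\infty)
\label{eq:ralpha}\\
&\qquad-\sum_{I|J}\sum_{i,j\geq0}(\iota_{I|J})_*
\Bigl[\bigl((-\psi_\infty)^i\alpha_I\bigr)\,r_{i+j+1}\,
\bigl(\psi_0^j\alpha_J\bigr)\Bigr].\notag
\end{align}
Terms with a negative index are zero. We construct the group actions
directly and recover these formulas by differentiation.

\section{Towers and the loop space}
\label{Sec:loop}

We treat two cases at once. For arbitrary towers and the group $G_-$, let
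$\cE=\End(V)((z^{-1}))[[t]]$. For centered towers and the group $G_+$,
let $\cE=\End(V)((z))[[t]]$. In both cases $\cE=\cE_+\oplus\cE_-$, where
$\cE_+$ involves the nonnegative powers of $z$ and $\cE_-$ the negative
ones. The component $X_+\in\cE_+$ of $X\in\cE$ is its \emph{regular
part}.

\begin{definition}
A subspace $W\subset\cE$ is \emph{admissible} if it is stable under the
operators $z\d_k$ and equals $K\cE_+$ for some $K\in1+\cE_-$. In the
centered case we also require $K|_{t=0}=1$.
\end{definition}

The geometric series inverts $K$ in $1+\cE_-$. Hence $K\cE_-=\cE_-$ and
$\cE=K\cE=W\oplus\cE_-$. Thus \emph{$W$ contains exactly one element with
any given regular part}. In particular, it contains unique elements of
the form
\begin{equation}\label{eq:w}
w_b=(-z)^b+\sum_{a\geq0}M_{a,b}\,z^{-a-1},\qquad b\geq0,
\end{equation}
and $w_0=K$.

\begin{proposition}\label{Prop:dictionary}
Formula~\eqref{eq:w} is a bijection between admissible subspaces and
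towers (centered towers in the second case).
\end{proposition}

\begin{proof}
The first and third master equations can be written as
\begin{equation}\label{eq:ME}
z\d_kw_b=w_0\,\d_kM_{0,b},\qquad w_{b+1}+zw_b=w_0\,M_{0,b}.
\end{equation}
If $W$ is admissible, then the two sides of each equality lie in $W$ and
have the same regular part, so they agree. If $K|_{t=0}=1$, then no
element of $W$ has negative powers of $z$ at $t=0$, so the tower is
centered.

Conversely, a tower gives elements $w_b\in\cE$; in the centered case this
uses $M_{a,b}=O(t^{a+b+1})$. The first equality with $b=0$ shows that
$w_0\cE_+$ is admissible, and the second shows that it contains
every~$w_b$.
\end{proof}

\begin{proposition}\label{Prop:action}
The groups $G_\pm$ act on admissible subspaces by $W\mapsto gW$. The
derivatives of the resulting actions on towers are \eqref{eq:sM}
and~\eqref{eq:rM}.
\end{proposition}

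\begin{proof}
Since $g$ does not depend on $t$, the space $gW$ is stable under $z\d_k$.
For $S\in G_-$ we have $SW=(SK)\cE_+$ with $SK\in1+\cE_-$. For
$R\in G_+$, consider the $\C[[t]]$-linear map $X\mapsto(RKX)_+$ from
$\cE_+$ to itself. Modulo $t$ it is multiplication by $R$, so it is
bijective. Take $X$ with $K':=RKX\in1+\cE_-$. Then $X|_{t=0}=R^{-1}$.
Therefore $K'|_{t=0}=1$, the element $X$ is invertible in $\cE_+$, and
$RW=K'\cE_+$.

Each Taylor coefficient of the new tower is a polynomial in finitely many
coefficients of~$g$. So it suffices to differentiate along
$e^{\epsilon\xi}W$ for a monomial~$\xi$. Let a dot denote the derivative
at $\epsilon=0$. From $e^{-\epsilon\xi}w_b(\epsilon)\in W$ we get
$\xi w_b-\dot w_b\in W$. As $\dot w_b\in\cE_-$, this is the element of
$W$ with the same regular part as $\xi w_b$. Hence
\begin{align*}
\dot w_b&=\xi w_b-(-1)^lw_{b-l}\,s_l
&&\text{for }\xi=s_lz^{-l},\\
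\dot w_b&=\xi w_b-(-1)^lw_{b+l}\,r_l
-\sum_{i+j=l-1}(-1)^iw_i\,r_lM_{j,b}
&&\text{for }\xi=r_lz^l.
\end{align*}
The coefficients of $z^{-a-1}$ give \eqref{eq:sM} and~\eqref{eq:rM}.
\end{proof}

\section{Group action orbits}

The last assertion of the following theorem is \cite[Theorem~4.1]{SZ}.

\begin{theorem}\label{Thm:orbits}
Let $(M_{a,b})$ be any tower and let $v\in T$. Denote by $P_\lambda$ the
projectors of the decomposition of $V$ into generalized eigenspaces of
$\d_vM_{0,0}(0)$. There exist $S\in G_-$ and $R\in G_+$ such that $S.M$
is centered and every $(R.S.M)_{a,b}$ commutes with every $P_\lambda$.

In particular, if $dM_{0,0}(0)$ is diagonalizable and its eigenvalues are
pairwise distinct linear forms on $T$, then $S$ and $R$ can be chosen so
that the matrices $(R.S.M)_{a,b}$ are diagonal in a common constant
basis, and hence commute pairwise.
\end{theorem}

\begin{proof}
Take $S=(K|_{t=0})^{-1}$. Then $SK$ equals $1$ at $t=0$, so $S.M$ is
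centered, while $M_{0,0}$ changes only by a constant. We may therefore
assume that $M$ is centered and use the second ring~$\cE$.

Put $\nabla_k=z\d_k+\d_kM_{0,0}$ and $\nabla_v=\sum v^k\nabla_k$.
By~\eqref{eq:ME},
\begin{equation}\label{eq:conj}
\nabla_k=K^{-1}\circ z\d_k\circ K,
\end{equation}
so these operators commute. They act on $H=V[[t,z]]$ and preserve
$\m^nH$, where $\m=(t^1,\dots,t^N,z)$. Decompose the finite-dimensional
space $H/\m^nH$ into generalized eigenspaces of $\nabla_v$. The
projectors are compatible as $n$ varies, so they define operators
$\Pi_\lambda$ on $H$ with
$\Pi_\lambda\Pi_\mu=\delta_{\lambda\mu}\Pi_\lambda$.

The operators $z$ and $\nabla_k$ commute with $\nabla_v$, so they
preserve each generalized eigenspace. So does multiplication by $t^k$,
because
$$
(\nabla_v-\lambda)^p\,t^k
=t^k(\nabla_v-\lambda)^p+p\,v^kz\,(\nabla_v-\lambda)^{p-1}.
$$
Thus $\Pi_\lambda$ commutes with $z$ and all $t^k$ on every $H/\m^nH$,
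which means that it is multiplication by a matrix
$\Pi_\lambda(t,z)\in\cE_+$. Taking $n=1$ gives
$\Pi_\lambda(0,0)=P_\lambda$. Since $\Pi_\lambda$ also commutes with all
$\nabla_k$, equation~\eqref{eq:conj} shows that $K\Pi_\lambda K^{-1}$
does not depend on~$t$. It therefore equals
$\pi_\lambda:=\Pi_\lambda(0,z)$, and
$\pi_\lambda W=K\Pi_\lambda\cE_+\subset W$.

Now set
$$
R=\sum_\lambda P_\lambda\,\pi_\lambda .
$$
We have $R(0)=\sum P_\lambda^2=1$, so $R\in G_+$. Moreover,
$P_\lambda R=P_\lambda\pi_\lambda=R\pi_\lambda$, whence
$P_\lambda RW\subset RW$. Let $w'_b$ be the elements~\eqref{eq:w} of
$RW$. Then $P_\lambda w'_b$ and $w'_bP_\lambda$ lie in $RW$ and have the
same regular part, so they are equal. This says that $(R.M)_{a,b}$
commutes with~$P_\lambda$.

For the last assertion, choose $v$ on which the eigenvalues take pairwise
distinct values. Then every $P_\lambda$ has rank one.
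\end{proof}

\begin{example}
Let $\dim T=1$ and $M_{0,0}=\Lambda t+Bt^2/2$, where $\Lambda$ is
diagonal with distinct entries and $B$ has zero diagonal. Write
$B=[\Lambda,[\Lambda,C]]$, where $C$ has zero diagonal. Modulo $\m^2$ we
find $\Pi_\lambda=P_\lambda+[zC-t[\Lambda,C],P_\lambda]$, so that
$R=1-zC+O(z^2)$. By~\eqref{eq:rM}, this element changes the quadratic
term of $M_{0,0}$ by $-[\Lambda,[\Lambda,C]]\,t^2/2$, and so removes it.
\end{example}

We also recover the transitivity statement \cite[Corollary~4.4]{SZ}.

\begin{corollary}
Let $\dim T=\dim V$. The towers for which $dM_{0,0}(0)$ is
diagonalizable, with eigenvalues spanning $T^*$, are all equivalent under
$G_-$, $G_+$, $\GL(V)$, and formal coordinate changes of $(T,0)$. For
towers with convergent $M_{0,0}$, biholomorphic coordinate changes
suffice.
\end{corollary}

\begin{proof}
The eigenvalues form a basis of $T^*$, so they are distinct. The theorem
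and a conjugation give a centered tower with
$M_{0,0}={\rm diag}(u^1,\dots,u^N)$ in a fixed basis of~$V$.
By~\eqref{eq:conj}, replacing $K$ by $RKX$ conjugates all $\nabla_k$
by~$X$. Setting $z=0$, we see that $du^1,\dots,du^N$ are the eigenvalues
of the original $dM_{0,0}$. Hence the $u^k$ are coordinates. They
converge if the original $M_{0,0}$ does, because simple eigenvalues of a
holomorphic matrix are holomorphic. A centered tower is determined by
$M_{0,0}$, so in these coordinates we always obtain the same tower.
\end{proof}

\section{The upper triangular group and ordered products}

\subsection{Piecewise polynomials}

We recall the standard description of $H^*(L_n,\C)$. The space $L_n$ is
the toric variety of the fan in $\R^n/\R(1,\dots,1)$ with chambers
$x_{\sigma(1)}\geq\dots\geq x_{\sigma(n)}$, $\sigma\in S_n$. Its Chow
ring equals its cohomology ring and is spanned by the classes of closed
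strata \cite[Sections~2.5--2.8]{LM}. Let $\cP_n$ be the ring of
complex-valued functions on $\R^n$ given by one polynomial on each
chamber, with agreement along the walls. This is the
$(\C^*)^n$-equivariant cohomology ring of $L_n$, the polynomials being
the restrictions to the fixed points. Forgetting the torus action gives a
surjective ring homomorphism
$$
\cl\colon\cP_n\to H^*(L_n,\C)\qquad\text{with kernel }(x_1,\dots,x_n);
$$
see \cite{Bri} or \cite[Theorem~2.1(b)]{BEST}. We apply $\cl$ to power
series degree by degree; it vanishes in degrees $\geq n$.

The divisor $L_I\times L_J$ corresponds to the ray through the indicator
vector of $I$, so it is represented by
$$
\Delta_{I|J}=\max\bigl(0,\ \min\nolimits_Ix-\max\nolimits_Jx\bigr).
$$
Its fixed points correspond to the chambers in the region
$\min_Ix\geq\max_Jx$. Thus, if $h=f(x_I)\,g(x_J)$ in this region, then
\begin{equation}\label{eq:pullpush}
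\iota_{I|J}^*\cl h=\cl f\otimes\cl g,\qquad
(\iota_{I|J})_*(\cl f\otimes\cl g)=\cl(\Delta_{I|J}\,h),
\end{equation}
the second equality being the projection formula. For any $k$, the class
$\psi_0$ is the sum of the divisors with $k\in J$, and $\psi_\infty$ is
the sum of those with $k\in I$; also $\int_{L_n}\psi_\infty^{n-1}=1$ (see
\cite[Section~2]{DR}). The corresponding sums of $\Delta_{I|J}$ telescope
to $\max x-x_k$ and $x_k-\min x$. Therefore
\begin{equation}\label{eq:psi}
\psi_0=\cl(\max x),\qquad\psi_\infty=-\cl(\min x).
\end{equation}

\subsection{Ordered products}

Let $\cD$ be the algebra of differential operators on $V[[t]]$.

\begin{definition}
A \emph{flat $z$-connection} is a family of pairwise commuting elements
$\nabla_v(z)=z\d_v+A_v(t,z)$ of $\cD[[z]]$, linear in $v\in T$, with
$A_v\in\End(V)[[t,z]]$. For $v_1,\dots,v_n\in T$, its \emph{ordered
product} is
\begin{equation}\label{eq:Phi}
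\Phi=\nabla_{v_{\sigma(1)}}(x_{\sigma(1)})\cdots
\nabla_{v_{\sigma(n)}}(x_{\sigma(n)})
\quad\text{on the chamber }x_{\sigma(1)}\geq\dots\geq x_{\sigma(n)}.
\end{equation}
We write $\Phi_I$ for the ordered product of the factors indexed by~$I$.
\end{definition}

Crossing a wall exchanges two adjacent factors, and on the wall these
factors commute. Hence each component of $\Phi$ homogeneous in $x$ lies
in $\cP_n\otimes\cD$.

\begin{proposition}\label{Prop:CohFT}
The class $\cl\Phi$ lies in $H^*(L_n,\C)\otimes\End(V)[[t]]$, and the
maps $\alpha^\nabla_n(v_1\otimes\dots\otimes v_n)=(\cl\Phi)|_{t=0}$ form
a CohFT.
\end{proposition}

\begin{proof}
For a linear function $\ell$ on $T$ we have
$[\nabla_v(z),\ell]=z\,\ell(v)$, so
$$
[\Phi,\ell]=\sum_{k=1}^n x_k\,\ell(v_k)\,
\Phi_{\{1,\dots,n\}\setminus\{k\}}.
$$
This is killed by $\cl$. A differential operator that commutes with all
$\ell$ is multiplication by a matrix, which proves the first claim.
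Equivariance is clear. The gluing axiom follows from~\eqref{eq:pullpush},
since $\Phi=\Phi_I\Phi_J$ wherever $\min_Ix\geq\max_Jx$.
\end{proof}

The next proposition makes the correspondence of
\cite[Theorem~3.3.1]{LM} explicit.

\begin{proposition}\label{Prop:onto}
Every CohFT $\alpha$ is of the form $\alpha^\nabla$.
\end{proposition}

\begin{proof}
Let $M=\sum_n\frac1{n!}\int_{L_n}\alpha_n(t^{\otimes n})$ and
$\nabla_v=z\d_v+\d_vM$. Since $\cl(x_1-x_2)=0$, the sum of the divisors
with $1\in I$, $2\in J$ is homologous to the sum of those with $2\in I$,
$1\in J$. Integrating $\alpha_n(v_1\otimes v_2\otimes t^{\otimes(n-2)})$
over both, for all $n$, gives $[\d_{v_1}M,\d_{v_2}M]=0$. So $\nabla$ is
flat.

To find the matrix $\cl\Phi$, apply $\Phi$ to a constant vector $e$. On
the chamber $x_1\geq\dots\geq x_n$, the part of degree $n-1$ of $\Phi e$
is $x_1\cdots x_{n-1}\,(\d_{v_1}\cdots\d_{v_n}M)\,e$, and likewise on the
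other chambers. The product of the $n-1$ largest coordinates is the part
of degree $n-1$ of $(1+\min x)^{-1}\prod_k(1+x_k)$, so its class is
$\psi_\infty^{n-1}$. Hence
$$
\int_{L_n}\alpha^\nabla_n(v_1\otimes\dots\otimes v_n)
=\d_{v_1}\cdots\d_{v_n}M(0)
=\int_{L_n}\alpha_n(v_1\otimes\dots\otimes v_n).
$$
By the gluing axiom, $\alpha^\nabla$ and $\alpha$ then have the same
integrals over all closed strata. These span the homology, so
$\alpha^\nabla=\alpha$.
\end{proof}

\subsection{The action by conjugation}

The group $G_+$ acts on flat $z$-connections by
$\nabla_v(z)\mapsto R(z)\nabla_v(z)R(z)^{-1}$. This gives
\cite[Theorem~2.2]{SZ} in the following form.

\begin{theorem}\label{Thm:action}
The rule $R.\alpha^\nabla=\alpha^{R\nabla R^{-1}}$ is a well-defined
action of $G_+$ on the set of all CohFTs, with
derivative~\eqref{eq:ralpha}. In particular, \eqref{eq:ralpha} is a Lie
algebra action, and it exponentiates to a group action preserving the
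CohFT axioms.
\end{theorem}

\begin{proof}
Conjugate $\nabla$ by $e^{\epsilon r}$ and differentiate at $\epsilon=0$.
On the chamber $x_1\geq\dots\geq x_n$ the Leibniz rule gives
$$
\dot\Phi=r(x_1)\,\Phi-\Phi\,r(x_n)
-\sum_{k=1}^{n-1}\Phi_{\{1,\dots,k\}}
\bigl(r(x_k)-r(x_{k+1})\bigr)\Phi_{\{k+1,\dots,n\}}.
$$
On this chamber $\Delta_{I|J}$ equals $x_k-x_{k+1}$ if $I=\{1,\dots,k\}$,
and vanishes if $I$ is not of this form. Since
$r(x)-r(y)=(x-y)\sum_{i,j}x^iy^j\,r_{i+j+1}$, we obtain on every chamber
\begin{multline*}
\dot\Phi=r(\max x)\,\Phi-\Phi\,r(\min x)\\
-\sum_{I|J}\sum_{i,j\geq0}\Delta_{I|J}\,
(\min\nolimits_Ix)^i(\max\nolimits_Jx)^j\;\Phi_I\,r_{i+j+1}\,\Phi_J.
\end{multline*}
Apply $\cl$ and set $t=0$. By \eqref{eq:pullpush} and~\eqref{eq:psi}, the
result is~\eqref{eq:ralpha}.

Thus the CohFT of $e^{\epsilon r}\nabla e^{-\epsilon r}$ solves
$d\alpha/d\epsilon=r.\alpha$. For each $n$ this is a finite system of
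polynomial differential equations in $\alpha_1,\dots,\alpha_n$, so the
solution is determined by its initial value. Hence
$\alpha^{R\nabla R^{-1}}$ depends only on $R=e^r$ and $\alpha^\nabla$.
The rule applies to every CohFT by Proposition~\ref{Prop:onto} and
produces a CohFT by Proposition~\ref{Prop:CohFT}. It is a group action
because conjugation is one.
\end{proof}

\end{document}
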